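# Worst-Case Efficiency of Robust Regression over All Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust regression estimators are usually tuned to have a prescribed asymptotic efficiency at the normal model. This calibration gives no guarantee when the parameters are numerous or the design is irregular. We determine which concave bounded scores can be tuned to retain a fixed fraction of the efficiency of least squares for every sample size, dimension, design matrix and contrast. This is possible if and only if the derivative of the score decays at most exponentially, and the fraction can then be made arbitrarily close to one. The pseudo-Huber, Fair and logistic scores qualify. Huber's score does not: with $p$ parameters its worst-case efficiency has exact order $1/p$, although its prediction risk is $O(p)$ on every design. Rounding its corner gives an estimator that is at least 96% efficient in every linear model. The main tool is an exact formula for the heaviest tail that a residual can have under any design.

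## 1 Introduction

Least squares is optimal under normal errors, but one gross error can ruin it. The M-estimators of Huber (1964, 1973) limit the influence of each response by using a bounded score function, and the price of this protection is measured by their efficiency at the normal model. The familiar tuning constants, such as 1.345 for Huber's score and 1.205 for the logistic score, make this efficiency 95% (Holland and Welsch, 1977). That figure is a limit for a fixed number of parameters and vanishing leverages. Regressions with many fixed effects, or with a few influential design points, are far from this limit.

Theory beyond fixed dimension has followed two main routes. The first lets $p$ grow slowly and restricts the design so that the classical variance formula remains valid; see Huber (1973), Yohai and Maronna (1979), Portnoy (1985) and Mammen (1989). The second takes $p$ proportional to $n$ and derives new formulas for random designs; see El Karoui et al. (2013) and Donoho and Montanari (2016).

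The closest earlier work on fixed designs is that of Lei, Bickel and El Karoui (2018). They treat the estimator as a function of a Gaussian vector and apply Poincaré-type inequalities, as we do. They need a strongly convex loss, which excludes bounded scores, and several conditions on the design. For Huber's loss, d'Orsi, Novikov and Steurer (2021) bound the prediction error under much weaker assumptions on the noise, provided that the column space contains no approximately sparse vector.

Finite-sample efficiency has also been studied directly. Bondell and Stefanski (2013) and Maronna and Yohai (2015) proposed estimators designed to improve it, and the latter authors report the minimum efficiency over five simulated design distributions. Such studies leave a basic question unanswered. Is there a bounded score whose efficiency stays away from zero over *all* designs, and if so, which scores have this property? To our knowledge, this has not been decided for any of the standard bounded smooth scores. The difficulty is that a loss with bounded score has almost no curvature at large residuals. On an arbitrary design the fitted values need not be consistent, so there is no obvious control of the residuals.

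Our contributions are fourfold. First, we find the exact worst-case tail of a residual. Secondly, we give explicit upper and lower bounds on the worst-case variance, which yield the dichotomy stated in the abstract. Thirdly, we show that every score in our class attains the prediction risk of least squares up to a constant on every design, and we find the exact order of the worst-case variance of Huber's estimator. Finally, we bound the effect of gross errors with no regularity condition on the design.

Section 2 defines the estimators and the criterion. Section 3 states the results, and Section 4 applies them to standard scores. Section 5 discusses limitations. All theorems are proved in the Appendix.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, $x_+=\max(x,0)$, and $x_{-i}$ is the vector $x$ without its $i$th entry. Scalar functions act on vectors entrywise. The symbol $\preceq$ denotes the positive semidefinite order. We write $Z$ for a standard normal variable, $\Phi$ for its distribution function, and $\bar\Phi=1-\Phi$. We set $1/0=\infty$.

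## 2 Methodology

### 2.1 M-estimators and the worst-case variance ratio

Consider the model $Y=X\beta+\varepsilon$, where $X$ is a fixed $n\times p$ matrix of rank $p$ with rows $x_i^\top$. For an even, convex and coercive loss $\rho$ with score $\psi=\rho'$, let

$$
\widehat\beta\in\arg\min_{b}\sum_{i=1}^n\rho(Y_i-x_i^\top b).
$$

If there are several minimizers, we take the one with the smallest residual sum of squares. Write

$$
m=X(\widehat\beta-\beta),\qquad r=\varepsilon-m
$$

for the fitting error and the residual vector. Both are odd functions of $\varepsilon$ that do not depend on $\beta$, and $X^\top\psi(r)=0$.

For $\varepsilon\sim N(0,I_n)$, define

$$
V_p(\psi)=\sup_{n,\,X,\,c\ne0}\frac{E\{c^\top(\widehat\beta-\beta)\}^2}{c^\top(X^\top X)^{-1}c},
\qquad V(\psi)=\sup_{p\ge1}V_p(\psi).
$$

The denominator is the variance of least squares, so $1/V(\psi)$ is the efficiency guaranteed in every linear model. The design $X=I_p$ shows that $V_p(\psi)\ge1$. We treat the error scale as known and equal to one. The score with tuning constant $k>0$ is $\psi_k(x)=k\psi(x/k)$.

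### 2.2 A rounded Huber score

Huber's score becomes constant at its corner. We shall compare it with the odd function given for $x\ge0$ by

$$
\psi^{\flat}(x)=\begin{cases}x,&x\le a,\\ a+1-e^{-(x-a)},&x>a,\end{cases}
\qquad a=1.345. \tag{2.1}
$$

This score is bounded by 2.345. Its loss is convex and can be minimized by iteratively reweighted least squares.

## 3 Theoretical Properties

### 3.1 Technical assumptions

**Assumption 1.** *The score $\psi$ is odd, continuous, nondecreasing and concave on $[0,\infty)$, with $\psi'(0)=1$.*

**Assumption 2.** *The error vector is $\varepsilon=T(g)$, where $g$ is a standard normal vector and $T$ is odd and 1-Lipschitz.*

On $[0,\infty)$, $\psi'$ denotes the right derivative. It is nonincreasing and right-continuous, with values in $[0,1]$. The condition $\psi'(0)=1$ normalizes a Lipschitz score, since multiplying $\psi$ by a positive constant does not change the estimator. Assumption 2 includes $N(0,\Sigma)$ errors for every $\Sigma\preceq I_n$. Nothing is assumed about $X$ beyond full column rank.

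### 3.2 The worst-case law of a residual

For $t\ge0$, define

$$
\Lambda(t)=\min_{\ell\ge0}\frac{t+\ell\psi(t)}{\sqrt{1+\ell}}
=\begin{cases}t,&t\le2\psi(t),\\[2pt] 2\sqrt{\psi(t)\{t-\psi(t)\}},&t>2\psi(t).\end{cases} \tag{3.1}
$$

This is an increasing bijection of $[0,\infty)$. Put $R=\Lambda^{-1}(|Z|)$. A pointwise larger score on $[0,\infty)$ has a larger $\Lambda$ and a smaller $R$.

**Theorem 3.1.** *Under Assumptions 1 and 2, for every design, every $i$ and every $t>0$,*

$$
P(r_i\ge t)\le\bar\Phi(\Lambda(t)).
$$

*Hence $|r_i|$ is stochastically smaller than $R$. For $N(0,I_n)$ errors and each $t>0$, the supremum of the left side over all designs equals the right side.*

If $\tau=\psi(\infty)$ is finite, then $\Lambda(t)^2\sim4\tau t$, so

$$
P(R\ge t)=\exp\{-(2\tau+o(1))t\}. \tag{3.2}
$$

Thus a design can turn a normal tail into an exponential one, but into nothing heavier.

### 3.3 Efficiency bounds and the dichotomy

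**Theorem 3.2.** *Suppose that Assumptions 1 and 2 hold and that $\psi'>0$ everywhere. For every design, $\widehat\beta$ is unbiased and*

$$
\operatorname{Cov}(\widehat\beta)\preceq\left\{\frac34+\frac14E\frac1{\psi'(R)}\right\}(X^\top X)^{-1}.
$$

The constant is a one-dimensional integral that depends only on the score. The next theorem gives a lower bound in terms of the same two functions, $\Lambda$ and $\psi'$.

**Theorem 3.3.** *Under Assumption 1,*

$$
V(\psi)\ge\frac1{800}\,\sup_{t>0}\frac{\bar\Phi(\sqrt2\,\Lambda(t))}{\psi'(t)}.
$$

Together these bounds answer the question raised in the introduction.

**Theorem 3.4.** *Let $\psi$ satisfy Assumption 1 with $\tau=\psi(\infty)<\infty$, and put*

$$
\lambda=\limsup_{t\to\infty}\frac1t\log\frac1{\psi'(t)}\in[0,\infty].
$$

*(i) If $\lambda=\infty$, then $V(\psi_k)=\infty$ for every $k>0$.*

*(ii) If $\lambda<\infty$, then $V(\psi_k)\to1$ as $k\to\infty$. Moreover, $V(\psi_k)$ is finite for $k^2>\lambda/(2\tau)$ and infinite for $k^2<\lambda/(4\tau)$.*

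Smoothness and strict convexity of the loss are therefore not sufficient. What matters is how quickly its curvature vanishes.

### 3.4 Prediction risk and the case of Huber's score

Even when $V(\psi)=\infty$, the total error of the fitted values has the optimal order.

**Theorem 3.5.** *Let $\varepsilon\sim N(0,I_n)$.*

*(i) Suppose that Assumption 1 holds and $\psi(1)\ge b>0$. There is a constant $C_b$, depending only on $b$, such that for every design*

$$
E\|X(\widehat\beta-\beta)\|^2\le C_b\,p .
$$

*In particular, $V_p(\psi)\le C_b\,p$.*

*(ii) For Huber's score $\psi(x)=\max\{-k,\min(x,k)\}$,*

$$
V_p(\psi)\ge1+2\mu_k^2\,p,\qquad \mu_k=E\big(|Z|/\sqrt2-k\big)_+ .
$$

*For least absolute deviations, $V_p\ge1+2p/\pi$. Both lower bounds hold for every measurable choice among minimizers.*

Huber's estimator thus has worst-case efficiency of exact order $1/p$ for every tuning constant. A single contrast can carry a fixed share of the risk of all $p$ parameters. The design that shows this is a one-way layout in duplicate with one additional observation.

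### 3.5 Gross errors

Let $O$ be a fixed set of indices. The responses in $O$ are replaced by arbitrary values, which may depend on all the data. Let $X_0$ consist of the other rows, and suppose that $G=X_0^\top X_0$ is invertible. Let $\widetilde\beta$ be the M-estimator computed from these clean rows alone.

**Theorem 3.6.** *Suppose that Assumptions 1 and 2 hold before the replacement, that $\tau=\psi(\infty)<\infty$, and that $B^2=E\,\psi'(R+1)^{-2}<\infty$. Put*

$$
\delta=\tau\sum_{i\in O}(x_i^\top G^{-1}x_i)^{1/2}.
$$

*If $z>0$ and $zB\delta\le1/2$, then for each $c$, with probability at least $1-2/z^2$,*

$$
|c^\top(\widehat\beta-\widetilde\beta)|\le4z^2B^2\delta\,(c^\top G^{-1}c)^{1/2}.
$$

By (3.2), $B$ is finite whenever $\lambda<\tau$. This holds for the score (2.1), which has $\lambda=1$ and $\tau=2.345$.

## 4 Examples

Theorem 3.4 gives the following classification.

| Score | $\psi(x)$ for $x\ge0$ | $\lambda$ | $V(\psi_k)$ |
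|---|---|---|---|
| Fair | $x/(1+x)$ | $0$ | finite for all $k$ |
| Pseudo-Huber | $x/\sqrt{1+x^2}$ | $0$ | finite for all $k$ |
| Logistic | $\tanh x$ | $2$ | finite for $k>1$, infinite for $k<1/\sqrt2$ |
| Gaussian-smoothed sign | $\int_0^xe^{-y^2/2}\,dy$ | $\infty$ | infinite for all $k$ |
| Huber | $\min(x,1)$ | $\infty$ | infinite for all $k$ |

The customary logistic constant 1.205 lies in the finite range.

**The rounded score.** On $[0,\infty)$, the score (2.1) is at least Huber's score with constant $a$. By (3.1), $R\le|Z|$ when $|Z|\le2a$, and $R\le a+Z^2/(4a)$ otherwise. The reciprocal of its derivative is $e^{(t-a)_+}$. With $s=\{1-1/(2a)\}^{1/2}$, integration gives

$$
E e^{(R-a)_+}-1\le2e^{1/2-a}\{\bar\Phi(a-1)-\bar\Phi(2a-1)\}+\frac2s\bar\Phi(2as)-2\bar\Phi(a).
$$

At $a=1.345$, the right side is less than $0.275+0.042-0.178=0.139$. Theorem 3.2 yields

$$
V(\psi^\flat)\le1.035 .
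$$

The estimator is therefore more than 96% efficient for every design and every contrast.

**Sharpness for polynomial decay.** Suppose that $\psi'(t)\asymp(1+t)^{-\nu}$ with $\nu>1$, and let $k\to0$. Write $\Lambda_k$ and $R_k$ for the quantities associated with $\psi_k$.

For $t\ge\max(k,2k\tau)$, (3.1) gives $\Lambda_k(t)^2\ge2k\psi(1)t$. Hence $1+R_k/k\le C(1+Z^2/k^2)$, and Theorem 3.2 gives $V(\psi_k)=O(k^{-2\nu})$. Conversely, $\Lambda_k(1/k)^2\le4\tau$, so Theorem 3.3 with $t=1/k$ gives a lower bound of the same order. The worst-case efficiency thus has exact order $k^4$ for the Fair score and $k^6$ for the pseudo-Huber score.

## 5 Conclusions and Discussions

A bounded score can be nearly as efficient as least squares in all linear models at once. Among scores satisfying Assumption 1, this can be achieved by tuning precisely when the derivative decays at most exponentially. The reason is that the worst-case tail of a residual is exponential, so the loss must retain curvature on that scale.

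Three limitations remain. When $0<\lambda<\infty$, Theorem 3.4 leaves undecided the tuning constants between $\sqrt{\lambda/(4\tau)}$ and $\sqrt{\lambda/(2\tau)}$. The error scale is assumed known, and we do not treat a scale estimated from the same data. Finally, Assumption 2 excludes heavy-tailed errors, and Theorem 3.6 covers only gross errors of small total leverage.

## References

Bondell, H. D., Stefanski, L. A., 2013. Efficient robust regression via two-stage generalized empirical likelihood. *Journal of the American Statistical Association* 108, 644–655.

Borell, C., 1975. The Brunn–Minkowski inequality in Gauss space. *Inventiones Mathematicae* 30, 207–216.

Boucheron, S., Lugosi, G., Massart, P., 2013. *Concentration Inequalities*. Oxford University Press.

Donoho, D., Montanari, A., 2016. High dimensional robust M-estimation: asymptotic variance via approximate message passing. *Probability Theory and Related Fields* 166, 935–969.

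d'Orsi, T., Novikov, G., Steurer, D., 2021. Consistent regression when oblivious outliers overwhelm. *Proceedings of the 38th International Conference on Machine Learning*.

El Karoui, N., Bean, D., Bickel, P. J., Lim, C., Yu, B., 2013. On robust regression with high-dimensional predictors. *Proceedings of the National Academy of Sciences* 110, 14557–14562.

Holland, P. W., Welsch, R. E., 1977. Robust regression using iteratively reweighted least-squares. *Communications in Statistics – Theory and Methods* 6, 813–827.

Huber, P. J., 1964. Robust estimation of a location parameter. *Annals of Mathematical Statistics* 35, 73–101.

Huber, P. J., 1973. Robust regression: asymptotics, conjectures and Monte Carlo. *Annals of Statistics* 1, 799–821.

Lei, L., Bickel, P. J., El Karoui, N., 2018. Asymptotics for high dimensional regression M-estimates: fixed design results. *Probability Theory and Related Fields* 172, 983–1079.

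Mammen, E., 1989. Asymptotics with increasing dimension for robust regression with applications to the bootstrap. *Annals of Statistics* 17, 382–400.

Maronna, R. A., Yohai, V. J., 2015. High finite-sample efficiency and robustness based on distance-constrained maximum likelihood. *Computational Statistics & Data Analysis* 83, 262–274.

Portnoy, S., 1985. Asymptotic behavior of M estimators of $p$ regression parameters when $p^2/n$ is large; II. Normal approximation. *Annals of Statistics* 13, 1403–1417.

Sudakov, V. N., Tsirel'son, B. S., 1978. Extremal properties of half-spaces for spherically invariant measures. *Journal of Soviet Mathematics* 9, 9–18.

Yohai, V. J., Maronna, R. A., 1979. Asymptotic behavior of M-estimators for the linear model. *Annals of Statistics* 7, 258–268.

# APPENDIX

We use two classical facts about a standard normal vector $g$.

- **Gaussian isoperimetry** (Borell, 1975; Sudakov and Tsirel'son, 1978). If measurable sets $A$ and $A'$ are at distance at least $d$ and $P(g\in A')\ge\Phi(z)$, then $P(g\in A)\le\bar\Phi(z+d)$.
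- **The Gaussian Poincaré inequality** (see Boucheron, Lugosi and Massart, 2013). If $F$ is locally Lipschitz and $F(g)$ is square integrable, then $\operatorname{Var}F(g)\le E\|\nabla F(g)\|^2$.

When two error vectors $\varepsilon$ and $\varepsilon^*$ are compared, we write $\Delta\varepsilon=\varepsilon-\varepsilon^*$, $\Delta r=r-r^*$, $\Delta m=m-m^*$ and $\Delta\psi=\psi(r)-\psi(r^*)$.

## A Proof of Theorem 3.1

**Upper bound.** Suppose that $r_i\ge t$ and $r_i^*\le0$, and put $d=\|\Delta\varepsilon\|$. Then $\Delta r_i\ge t$ and $\Delta\psi_i\ge\psi(t)>0$. Since $-\Delta m_i=\Delta r_i-\Delta\varepsilon_i$, Lemma A.1 gives

$$
t\le\Delta\varepsilon_i+\frac{d^2-(\Delta\varepsilon_i)^2}{4\psi(t)}.
$$

We claim that $d\ge\Lambda(t)$.

- If $d\le2\psi(t)$, the right side is at most $d$. Hence $d\ge t\ge\Lambda(t)$.
- If $d>2\psi(t)$, the right side is at most $\psi(t)+d^2/\{4\psi(t)\}$. This gives $d\ge\Lambda(t)$ when $t>2\psi(t)$. When $t\le2\psi(t)$, we already have $d>t=\Lambda(t)$.

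Because $T$ is 1-Lipschitz, the sets $\{g:r_i\ge t\}$ and $\{g:r_i\le0\}$ are at distance at least $\Lambda(t)$. The second has probability at least $1/2$, since $r_i$ is odd in $g$. Gaussian isoperimetry gives the bound.

**Sharpness.** Fix $\ell,\delta>0$, and take $v$ from Lemma A.2 with $s=1$ and $K$ large. Choose a design with column space $v^\perp$. Then $\psi(r)=fv$ for a scalar $f$, and $\langle v,r\rangle=\langle v,\varepsilon\rangle$.

If $r_1<t$, then $f\le\psi(t)$, and Lemma A.2 gives $\langle v,\varepsilon\rangle<t+(1+\delta)\ell\psi(t)$. Since $\|v\|^2=1+\ell$,

$$
P(r_1\ge t)\ge\bar\Phi\left(\frac{t+(1+\delta)\ell\psi(t)}{\sqrt{1+\ell}}\right).
$$

Let $\delta\to0$ and take the supremum over $\ell$. ∎

### A.1 Complementary lemmas

**Lemma A.1.** *Under Assumption 1, for any two error vectors and any $i$,*

$$
-\Delta\psi_i\,\Delta m_i\le\tfrac14\|\Delta\varepsilon_{-i}\|^2 .
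$$

*Proof.* The normal equations give $\langle\Delta\psi,\Delta m\rangle=0$. As $\psi$ is nondecreasing and 1-Lipschitz, $\Delta\psi_j\Delta r_j\ge(\Delta\psi_j)^2$. Therefore

$$
-\Delta\psi_i\Delta m_i=\sum_{j\ne i}\Delta\psi_j(\Delta\varepsilon_j-\Delta r_j)
\le\sum_{j\ne i}\{\Delta\psi_j\Delta\varepsilon_j-(\Delta\psi_j)^2\}
\le\tfrac14\sum_{j\ne i}(\Delta\varepsilon_j)^2 .\qquad∎
$$

**Lemma A.2.** *Fix $t,\ell,\delta>0$ and $s\in\{1,2\}$. Let $v\in\mathbb R^{s+K}$ have its first $s$ entries equal to one and the others equal to $\eta=\sqrt{\ell/K}$. For all sufficiently large $K$, the following holds. If $f\le\psi(t)$ and $\psi(r_j)=\eta f$ for all $j>s$, then*

$$
\langle v,r\rangle\le\sum_{j\le s}r_j+(1+\delta)\ell\psi(t).
$$

*Proof.* Since $\psi'(0)=1$, we have $\psi((1+\delta)y)>y$ for all small $y>0$. Taking $y=\eta\psi(t)$ shows that $r_j\le(1+\delta)\eta\psi(t)$ for $j>s$. Now use $K\eta^2=\ell$. ∎

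## B Proof of Theorem 3.2

Put $u=X(X^\top X)^{-1}c$. Then $c^\top(\widehat\beta-\beta)=\langle u,m\rangle$ and $\|u\|^2=c^\top(X^\top X)^{-1}c$. By Theorem 3.1, $m$ has moments of all orders. It is odd in $g$, so it has mean zero.

For two error vectors, let $a_i=\Delta\psi_i/\Delta r_i$, with $a_i=\psi'(|r_i|)$ if $\Delta r_i=0$. Concavity gives

$$
0<\psi'\big(\max(|r_i|,|r_i^*|)\big)\le a_i\le1 .
$$

With $A=\operatorname{diag}(a_i)$, the normal equations give $X^\top A(\Delta\varepsilon-\Delta m)=0$. Hence

$$
\langle u,\Delta m\rangle=\langle w,\Delta\varepsilon\rangle,\qquad w=AX(X^\top AX)^{-1}X^\top u .
$$

By Lemma B.1,

$$
\langle u,\Delta m\rangle^2\le\|\Delta\varepsilon\|^2\sum_iu_i^2\left\{\frac34+\frac1{4\psi'(\max(|r_i|,|r_i^*|))}\right\}. \tag{B.1}
$$

The residuals are bounded on bounded sets of error vectors, because $\sum_i\rho(r_i)\le\sum_i\rho(\varepsilon_i)$. Thus (B.1), applied for every $c$, shows that $m$ and $r$ are locally Lipschitz.

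Let $F(g)=\langle u,m(T(g))\rangle$. Let $g^*\to g$ in (B.1) and use the right-continuity of $\psi'$. For almost every $g$,

$$
\|\nabla F(g)\|^2\le\sum_iu_i^2\left\{\frac34+\frac1{4\psi'(|r_i|)}\right\}.
$$

The function $1/\psi'$ is nondecreasing, so Theorem 3.1 gives $E\{1/\psi'(|r_i|)\}\le E\{1/\psi'(R)\}$. The Poincaré inequality completes the proof. ∎

### B.1 Complementary lemma

The following is an energy comparison of the kind used in the Gauss–Markov theorem and in Thomson's principle for electrical networks.

**Lemma B.1.** *Let $A=\operatorname{diag}(a_i)$ with $0<a_i\le1$, let $u$ lie in the column space of $X$, and let $w=AX(X^\top AX)^{-1}X^\top u$. Then*

$$
\|w\|^2\le\sum_iu_i^2\left(\frac34+\frac1{4a_i}\right).
$$

*Proof.* The vector $d=w-u$ is orthogonal to the column space, which contains both $u$ and $A^{-1}w$. Consequently

$$
\|d\|^2=\langle d,w-A^{-1}w\rangle=-\sum_i(a_i^{-1}-1)\,d_i(u_i+d_i)\le\frac14\sum_i(a_i^{-1}-1)u_i^2 .
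$$

Finally, $\|w\|^2=\|u\|^2+\|d\|^2$. ∎

## C Proof of Theorem 3.3

We build many independent blocks, each of which occasionally has two large residuals. A weak link between the blocks then moves all such blocks in the same direction.

Fix $t,\ell,\delta>0$ and a finite number $M$ with $0<M\le1/\psi'(t)$. Take $v\in\mathbb R^{2+K}$ from Lemma A.2, with $s=2$ and with $t+\delta$ in place of $t$. Choose $K$ so large that the lemma applies and $\sqrt K\psi(1/\sqrt K)\ge1/2$. Put

$$
u=(\tfrac12,-\tfrac12,0,\dots,0)\in\mathbb R^{2+K},\qquad e=K^{-1/2}(1,\dots,1)\in\mathbb R^K .
$$

**Step 1: the design.** The observations form a block $0$ of size $K$ and blocks $1,\dots,N$ of size $2+K$. For a number $\alpha>0$, let the column space consist of the vectors $m$ such that

$$
\langle v,m^{(j)}\rangle=0\quad(1\le j\le N),\qquad
\langle e,m^{(0)}\rangle=\alpha S,\quad\text{where } S=\sum_{j=1}^N\langle u,m^{(j)}\rangle .
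$$

We use the linear functional $S$ as the contrast, and from now on $S$ denotes its estimation error. Its least squares variance is at most $N\|u\|^2=N/2$.

The vector $\psi(r)$ is orthogonal to the column space. Hence there are scalars $f_0,\dots,f_N$ such that, with $q=\alpha f_0$,

$$
\psi(r^{(0)})=f_0e,\qquad \psi(r^{(j)})=f_jv-qu\quad(1\le j\le N). \tag{C.1}
$$

The definition $r=\varepsilon-m$ also gives

$$
S=\sum_{j=1}^N\langle u,\varepsilon^{(j)}\rangle+\frac12\sum_{j=1}^N\big(r^{(j)}_2-r^{(j)}_1\big). \tag{C.2}
$$

**Step 2: the response of one block.** Suppose that $q>0$, and omit the superscript $j$. By (C.1), $\psi(r_2)-\psi(r_1)=q$, so $r_2>r_1$. Let $E_j$ be the event

$$
\langle v,\varepsilon^{(j)}\rangle>2t+\delta+(1+\delta)\ell\psi(t+\delta),
$$

and write $\gamma=P(E_j)>0$. We claim that on $E_j$,

$$
r_2-r_1\ge\min(\delta,Mq). \tag{C.3}
$$

Suppose that $r_2-r_1<\delta$. If $r_1\le t$, then $f_j\le\psi(r_2)\le\psi(t+\delta)$. Since $\langle v,r^{(j)}\rangle=\langle v,\varepsilon^{(j)}\rangle$, Lemma A.2 contradicts $E_j$. Thus $r_1>t$, and concavity gives

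$$
q\le\psi'(t)(r_2-r_1)\le(r_2-r_1)/M .
$$

This proves (C.3).

**Step 3: the accumulated error.** Choose $\alpha^2=8/(N\gamma M)$. Take $N$ so large that $N\gamma\ge8$ and $M\alpha/2\le\delta$. Let $\Omega$ be the intersection of the three events

$$
\langle e,\varepsilon^{(0)}\rangle\ge2,\qquad
\sum_{j=1}^N\langle u,\varepsilon^{(j)}\rangle\ge0,\qquad
\sum_{j=1}^N1_{E_j}\ge N\gamma/2 .
$$

They are independent because $u\perp v$. The third has probability at least $1/2$ by Chebyshev's inequality. Hence $P(\Omega)\ge\bar\Phi(2)/4$.

On $\Omega$ we have $\alpha S\ge1$. Otherwise

$$
\langle e,r^{(0)}\rangle=\langle e,\varepsilon^{(0)}\rangle-\alpha S>1,
$$

so some entry of $r^{(0)}$ exceeds $1/\sqrt K$. By (C.1), $f_0\ge1/2$ and $q\ge\alpha/2$. Then (C.2) and Step 2 give

$$
\alpha S\ge\alpha\cdot\frac12\cdot\frac{N\gamma}2\cdot\frac{M\alpha}2=1,
$$

a contradiction. It follows that

$$
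V(\psi)\ge\frac{ES^2}{N/2}\ge\frac{2P(\Omega)}{N\alpha^2}\ge\frac{\bar\Phi(2)}{16}\,\gamma M\ge\frac{\gamma M}{800}.
$$

As $\delta\to0$, $\gamma$ tends to $\bar\Phi\big(\{2t+\ell\psi(t)\}/\sqrt{2+\ell}\big)$. By (3.1), the supremum of this quantity over $\ell>0$ is $\bar\Phi(\sqrt2\Lambda(t))$. Finally, let $M\uparrow1/\psi'(t)$. ∎

## D Proof of Theorem 3.4

First let $k=1$. If $\lambda<2\tau$, then $\psi'>0$ everywhere and $1/\psi'(t)\le Ce^{\lambda't}$ for some $\lambda'<2\tau$. By (3.2), $E\{1/\psi'(R)\}<\infty$, so Theorem 3.2 gives $V(\psi)<\infty$.

On the other hand, $\bar\Phi(\sqrt2\Lambda(t))=\exp\{-(4\tau+o(1))t\}$. If $\lambda>4\tau$, Theorem 3.3 therefore gives $V(\psi)=\infty$.

The score $\psi_k$ has bound $k\tau$ and exponent $\lambda/k$. This proves (i) and the two ranges in (ii).

For the limit, fix $k_0>0$ with $k_0^2>\lambda/(2\tau)$. By concavity, $\psi_k\ge\psi_{k_0}$ on $[0,\infty)$ for $k\ge k_0$. Hence $R_k\le R_{k_0}$ and

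$$
1\le V(\psi_k)\le\frac34+\frac14E\frac1{\psi'(R_{k_0}/k)}.
$$

The integrand is integrable at $k=k_0$ and decreases to one as $k\to\infty$. Dominated convergence applies. ∎

## E Proof of Theorem 3.5

### E.1 The upper bound

We may assume that $\psi$ is strictly increasing. Indeed, for $0<\eta<1$, the score $(1-\eta)\psi(x)+\eta x$ satisfies the hypotheses with the same $b$. Its residual sum of squares is at most that of any minimizer of the original objective. As $\eta\to0$, its value of the original objective tends to the minimum. Its estimator therefore converges to $\widehat\beta$, and Fatou's lemma transfers the bound.

Below, $C$ denotes constants depending only on $b$. We put $h(x)=\min(x^2,1)$ and use the inequality $h(x+y)\le2h(x)+2y^2$.

**Step 1: two sums bounded by $p$.** Let $\Pi$ be the orthogonal projection onto the column space. Equivariance gives $m(\varepsilon)=\Pi\varepsilon+m(\varepsilon-\Pi\varepsilon)$, and the two terms are independent. Hence

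$$
\sum_id_i=p,\qquad\text{where } d_i=E(\varepsilon_im_i).
$$

Write $m_i(x,w)$ for the value of $m_i$ when $\varepsilon_i=x$ and $\varepsilon_{-i}=w$. Put $f_i(w)=m_i(0,w)$, and abbreviate $f_i(\varepsilon_{-i})$ to $f_i$.

If only $\varepsilon_i$ changes, Lemma A.1 and strict monotonicity give $\Delta r_i\Delta m_i\ge0$. Since $\Delta r_i+\Delta m_i=\Delta\varepsilon_i$, the function $m_i(\cdot,w)$ is nondecreasing and 1-Lipschitz. Thus $m_i-f_i$ lies between $0$ and $\varepsilon_i$. As $f_i$ is independent of $\varepsilon_i$, it follows that

$$
E(m_i-f_i)^2\le d_i,\qquad E\{\psi(\varepsilon_i)m_i\}\le d_i . \tag{E.1}
$$

Put $e_i=E[\{\psi(\varepsilon_i)-\psi(\varepsilon_i-m_i)\}m_i]$, whose integrand is nonnegative. Since $\langle\psi(r),m\rangle=0$, (E.1) gives $\sum_ie_i\le p$. It now suffices to prove that $Em_i^2\le C(d_i+e_i)$.

**Step 2: a truncated second moment.** For $0\le y\le b/2$, concavity gives

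$$
\psi'(y)\ge\frac{\psi(1)-\psi(y)}{1-y}\ge\frac b2 .
$$

Consequently, on the event $|\varepsilon_i|\le b/4$, the integrand defining $e_i$ is at least $(b^2/8)h(m_i)$. By independence and (E.1),

$$
P(|Z|\le b/4)\,Eh(f_i)\le2E\big[h(m_i)1\{|\varepsilon_i|\le b/4\}\big]+2d_i\le\frac{16e_i}{b^2}+2d_i .
$$

Using (E.1) once more, we obtain

$$
Eh(f_i)+Eh(m_i)\le C(d_i+e_i). \tag{E.2}
$$

**Step 3: removing the truncation.** Let $A'=\{w:m_i(1,w)\le1\}$. This set contains $\{f_i\le0\}$, which has probability at least $1/2$ because $f_i$ is odd. Write $P(\varepsilon_{-i}\in A')=\Phi(z)$ with $z\in[0,\infty]$.

If $\varepsilon_{-i}\notin A'$ and $\varepsilon_i\ge1$, then $m_i>1$. Hence

$$
\bar\Phi(z)\le Eh(m_i)/\bar\Phi(1).
$$

Let $t\ge1$, $f_i(w)\ge t$ and $w^*\in A'$. Compare the error vectors $(0,w)$ and $(1,w^*)$. Their $i$th residuals are at most $-t$ and at least $0$, respectively. Thus $\Delta\psi_i\le-b$, while $\Delta m_i\ge t-1$. Lemma A.1 gives $\|w-w^*\|^2\ge4b(t-1)$.

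For $z,d\ge0$ we have $\bar\Phi(z+d)\le\bar\Phi(z)e^{-d^2/2}$. Gaussian isoperimetry and oddness therefore yield

$$
P(|f_i|\ge t)\le2\bar\Phi(z)e^{-2b(t-1)}\le C\,Eh(m_i)\,e^{-2b(t-1)},\qquad t>1 .
$$

Integrating gives $E(f_i^2-1)_+\le C\,Eh(m_i)$. By (E.1) and (E.2),

$$
Em_i^2\le2Ef_i^2+2d_i\le C(d_i+e_i).
$$

Summing over $i$ proves the risk bound. The bound on $V_p$ follows from $\langle u,m\rangle^2\le\|u\|^2\|m\|^2$, with $u$ as in Appendix B. ∎

### E.2 The lower bound

Consider the $2p+1$ observations

$$
Y_{j1}=\beta_j+\varepsilon_{j1},\quad Y_{j2}=\beta_j+\varepsilon_{j2}\quad(1\le j\le p),\qquad
Y_0=\alpha\sum_j\beta_j+\varepsilon_0 ,
$$

where $\alpha>0$. Put $\theta_j=\widehat\beta_j-\beta_j$ and $S=\sum_j\theta_j$. The least squares variance of this contrast is at most $p/2$.

Fix the errors, with $\varepsilon_0\ne0$, and let $\alpha\to0$. The $\theta_j$ stay bounded, since the minimized objective is at most its value at $\beta$. Hence $q=\alpha\psi(\varepsilon_0-\alpha S)$ tends to zero, and it is eventually nonzero with the sign of $\varepsilon_0$. The normal equations are

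$$
\psi(\varepsilon_{j1}-\theta_j)+\psi(\varepsilon_{j2}-\theta_j)=-q .
$$

The left side is nonincreasing in $\theta_j$. It vanishes exactly on $[\bar\varepsilon_j-D_j,\bar\varepsilon_j+D_j]$, where

$$
\bar\varepsilon_j=\frac{\varepsilon_{j1}+\varepsilon_{j2}}2,\qquad
D_j=\left(\frac{|\varepsilon_{j1}-\varepsilon_{j2}|}2-k\right)_+ .
$$

Therefore $\theta_j\to\bar\varepsilon_j+\operatorname{sgn}(\varepsilon_0)D_j$, whichever minimizer is chosen.

The variables $\bar\varepsilon_j$, $D_j$ and $\varepsilon_0$ are independent, and $ED_j=\mu_k$. Fatou's lemma gives

$$
\liminf_{\alpha\to0}ES^2\ge p/2+p^2\mu_k^2 .
$$

Dividing by $p/2$ proves the claim for Huber's score. For least absolute deviations, the same argument applies with subgradients of $|x|$ in place of $\psi$ and with $k=0$ in $D_j$. In that case $\mu_0^2=1/\pi$. ∎

## F Proof of Theorem 3.6

Let $\widetilde r$ be the residual vector of $\widetilde\beta$ on the clean rows. Put

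$$
y=X_0(\widehat\beta-\widetilde\beta),\qquad b_j=\psi'(|\widetilde r_j|+1),\qquad Q=\sum_jb_j\min(y_j^2,|y_j|).
$$

Since $B<\infty$, we have $0<b_j\le1$. The slope of $\psi$ is at least $b_j$ within distance one of $\widetilde r_j$. Subtracting the two systems of normal equations therefore gives

$$
Q\le\sum_j\{\psi(\widetilde r_j)-\psi(\widetilde r_j-y_j)\}y_j\le\tau\sum_{i\in O}|x_i^\top(\widehat\beta-\widetilde\beta)| . \tag{F.1}
$$

For any $c$, let $u=X_0G^{-1}c$ and $W(c)=(\sum_ju_j^2/b_j^2)^{1/2}$. Split $\langle u,y\rangle$ according to whether $|y_j|\le1$. Applying the Cauchy–Schwarz inequality to the first part gives

$$
|c^\top(\widehat\beta-\widetilde\beta)|=|\langle u,y\rangle|
\le\Big(\sum_j\frac{u_j^2}{b_j}\Big)^{1/2}\sqrt Q+\max_j\frac{|u_j|}{b_j}\,Q
\le W(c)(\sqrt Q+Q). \tag{F.2}
$$

Put $\Gamma=\tau\sum_{i\in O}W(x_i)$. By (F.1) and (F.2), $Q\le\Gamma(\sqrt Q+Q)$. If $\Gamma\le1/2$, then $\sqrt Q\le2\Gamma\le1$, and hence

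$$
|c^\top(\widehat\beta-\widetilde\beta)|\le4\Gamma W(c).
$$

Theorem 3.1, applied to the clean rows, gives $EW(c)^2\le B^2c^\top G^{-1}c$. Minkowski's inequality then gives $E\Gamma^2\le B^2\delta^2$. By Markov's inequality, with probability at least $1-2/z^2$,

$$
\Gamma\le zB\delta\le1/2\qquad\text{and}\qquad W(c)\le zB(c^\top G^{-1}c)^{1/2}.
$$

This event depends only on the clean errors, so the conclusion holds on it for all values of the replaced responses. ∎
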